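\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,paralist}
\usepackage[text={16.5cm,24.2cm},centering]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mac}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\oo}{\otimes}
\newcommand{\low}[2]{{#1}_{({#2})}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Arf}{\mathrm{Arf}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
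{\huge Quantum double models without involutivity}

\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the protected object of Kitaev's quantum double model to all Hopf monoids with invertible antipode in a symmetric monoidal category with finite limits, finite colimits and images. It is attached to a ribbon graph on a framed surface, is independent of the graph up to canonical isomorphism, and carries an action of the framed mapping class group. If $S^{2r}$ is implemented by a grouplike element and a character, the construction extends to closed $r$-spin surfaces. In particular, every finite-dimensional Hopf algebra gives invariants of spin surfaces. The remaining dependence on the framing cannot be removed: the protected objects distinguish all non-isomorphic framings of a surface with one boundary circle, and in each positive genus there is a finite-dimensional complex Hopf algebra whose protected space has a dimension that depends on the Arf invariant.
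\end{abstract}

\section{Introduction}

Kitaev's quantum double model attaches to a graph on an oriented surface a vector space, the protected space, which depends only on the surface. Its input was a finite group in \cite{Ki} and a finite-dimensional semisimple Hopf algebra in \cite{BMCA}.

The model has since been freed from semisimplicity and from linearity. Meusburger and Vo\ss\ \cite{MV} obtained mapping class group actions from pivotal Hopf monoids in symmetric monoidal categories. For closed surfaces they require an involutivity condition on the pivotal element. Hirmer and Meusburger defined a protected object for every involutive Hopf monoid and proved that its isomorphism class depends only on the surface \cite[Th.~5.21]{HM}. Halbig and Kr\"ahmer \cite{HK} proved a theorem of this kind for finite-dimensional Hopf algebras that admit a pair in involution. To our knowledge, this is the weakest condition on $S^2$ under which the protected space is known to be independent of the graph. It is a genuine restriction even in finite dimension \cite{Ha}.

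In this article we drop all conditions on $S^2$ and determine exactly what is lost by doing so. Let $H$ be a Hopf monoid with invertible antipode in a symmetric monoidal category with finite limits, finite colimits and images. We remove a disc from one corner of the graph and use a framing of the remaining surface to insert powers of the antipode into the vertex and face operators.

\begin{theorem*}[Theorems \ref{th:main} and \ref{th:mcg}, Corollary \ref{cor:class}]
For every such $H$, the protected objects of any two graphs on a framed surface with one boundary circle are canonically isomorphic, and the framed mapping class group acts on them. In genus $g\geq2$ their isomorphism class depends only on $g$ and on the Arf invariant of the framing. In genus one it depends only on the greatest common divisor of the winding numbers.
\end{theorem*}

To close the surface we use an \emph{$r$-pair}: a grouplike element $p$ and a character $\chi$ that together implement $S^{2r}$. A $1$-pair is a pair in involution, and a $1$-spin structure is just the orientation.

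\begin{theorem*}[Theorems \ref{th:main} and \ref{th:mcg}, Corollary \ref{cor:closed}]
If $H$ has an $r$-pair $(p,\chi)$, the protected object is an invariant of closed $r$-spin surfaces. The isomorphisms between different graphs and the action of the $r$-spin mapping class group are canonical up to powers of the scalar $\chi(p)$. In particular, every pivotal Hopf monoid gives actions of the mapping class groups of closed oriented surfaces, and every finite-dimensional Hopf algebra gives projective representations of spin mapping class groups.
\end{theorem*}

For involutive $H$ and the trivial pair this is the theorem of Hirmer and Meusburger, now with canonical isomorphisms. One might hope that their statement holds unchanged for all $H$, so that the framing is only a device of the proof. This is false, and the first theorem is optimal.

\begin{theorem*}[Theorem \ref{th:sharp}]
Two framings of a surface of genus $g\geq1$ with one boundary circle give isomorphic protected objects for all $H$ if and only if they are related by a diffeomorphism. If their Arf invariants differ, there is a finite-dimensional complex Hopf algebra with $S^4=1$ whose two protected spaces have different dimensions.
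\end{theorem*}

The proof does not reduce graphs to a normal form. We superimpose one graph and the dual of another and read off a morphism from their crossings. The rule, with coproducts along one family of curves, products along the other, and powers of the antipode given by rotation numbers, is the one Kuperberg \cite{Ku} introduced for Heegaard diagrams of framed $3$-manifolds. Kashaev and Virelizier \cite{KV} use its involutive version in symmetric monoidal categories. We apply it to graphs in place of closed curves, so that no integrals are needed, and show that the resulting morphisms compose. The bookkeeping of angles is that of graded curves \cite{Se}.

That framings and spin structures should appear is suggested by the work of Douglas, Schommer-Pries and Snyder \cite{DSS}. For linear tensor categories, framed constructions are due to Fuchs, Schaumann and Schweigert \cite{FSS} and to Kn\"otzele, Schweigert and Traube \cite{KST}. Runkel \cite{Ru} related non-spherical string nets to $r$-spin structures. Ha\"ioun, Stewart and Sytilidis \cite{HSS} recently obtained mapping class group representations of oriented surfaces from string nets for twisted pivotal categories, which parallels our case $r=1$. These constructions require linear categories, and we do not compare their state spaces with the protected object. We also do not treat the additional coefficient at one site allowed in \cite{HK}, and we do not determine the central extension that arises for $\chi(p)\neq1$.

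Section \ref{sec:alg} contains the algebraic background, and Section \ref{sec:graphs} introduces graded ribbon graphs on $r$-spin surfaces. The protected object is defined in Section \ref{sec:model} and shown to be independent of the graph in Section \ref{sec:indep}. Section \ref{sec:mcg} treats mapping class groups, and Section \ref{sec:sharp} the examples that prove optimality.

\section{Algebraic background}\label{sec:alg}

Throughout, $\mac$ is a symmetric monoidal category with unit object $e$ that has finite limits, finite colimits and images. The tensor product need not preserve any of them.

\subsection{Hopf monoids and $r$-pairs}

Let $H$ be a Hopf monoid in $\mac$ with unit $\eta$, counit $\epsilon$ and invertible antipode $S$. Then $\sigma=S^2$ is an automorphism of $H$, and the odd powers of $S$ reverse products and coproducts. Formulas in Sweedler notation stand for morphisms in $\mac$. A grouplike element is a comonoid morphism $p:e\to H$, and a character is a monoid morphism $\chi:H\to e$. Their powers are taken with respect to convolution. One has $S\circ p=p^{-1}$ and $\chi\circ S=\chi^{-1}$.

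\begin{definition}
For $r\geq1$ an {\bf $r$-pair} consists of a grouplike element $p$ and a character $\chi$ with
\begin{equation}\label{eq:pair}
\chi(\low h1)\;p\,S^{2r}(\low h2)\,p^{-1}\;\chi^{-1}(\low h3)=h .
\end{equation}
For $r=0$ we always take $(p,\chi)=(\eta,\epsilon)$. We put $\zeta=\chi\circ p\in\mathrm{Aut}(e)$ and write $u\doteq u'$ if two morphisms differ by a power of the scalar $\zeta$.
\end{definition}

Conjugation by $p$ commutes with $S$. Applying $S^k$ to \eqref{eq:pair} therefore gives, for all $k\in\Z$,
\begin{equation}\label{eq:pairk}
\chi(\low h1)\;p\,S^{k+2r}(\low h2)\,p^{-1}\;\chi^{-1}(\low h3)=S^k(h).
\end{equation}

\begin{example}\label{ex:pairs}\quad
\begin{compactenum}
\item If $S^{2r}=1$, then $(\eta,\epsilon)$ is an $r$-pair, the trivial one.
\item A pivotal element $p$ in the sense of \cite{MV} is the same as a $1$-pair $(p,\epsilon)$. It has $\zeta=1$.
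\item Let $H$ be a finite-dimensional Hopf algebra over a field. Then $S$ is invertible, and by Radford's theorem \cite{Ra} $S^4$ is conjugation by the distinguished grouplike element composed with coconjugation by the distinguished character. These two, or their inverses, form a $2$-pair.
\end{compactenum}
\end{example}

\subsection{Images}

The image of $t:Y\to Z$ is the smallest subobject $I:\mathrm{im}(t)\to Z$ through which $t$ factors. We write $t=I\circ P$. Since $\mac$ has equalisers, $P$ is an epimorphism \cite[Sec.~I.10]{Mi}.

\begin{lemma}\label{lem:image}
If $t'\circ u=w\circ t$, there is a unique $\Phi:\mathrm{im}(t)\to\mathrm{im}(t')$ with $I'\circ\Phi\circ P=t'\circ u$.
\end{lemma}
\begin{proof}
The morphism $t$ factors through the pullback of $I'$ along $w$, which is a subobject of $Z$. Hence so does $I$, and $w\circ I=I'\circ\Phi$ for some $\Phi$. It is unique because $I'$ is monic and $P$ is epic.
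\end{proof}

\section{Ribbon graphs and $r$-spin surfaces}\label{sec:graphs}

\subsection{Framings and $r$-spin structures}

Let $\Sigma$ be a compact connected oriented surface of genus $g$. We treat two settings at once:
\begin{compactitem}
\item $r=0$, and $\partial\Sigma$ is empty or a circle with two marked points $v_\partial\neq f_\partial$;
\item $r\geq1$, and $\Sigma$ is closed.
\end{compactitem}
Sections \ref{sec:graphs} to \ref{sec:indep} apply equally to disjoint unions of such surfaces.

An {\bf $r$-spin structure} is a principal $\R/2\pi r\Z$-bundle $\cR\to\Sigma$ with an equivariant map to the circle bundle of tangent directions. Angles refer to an auxiliary metric. All integers defined below depend continuously on this metric and hence not at all. For $r=0$ the bundle has global sections, which determine a homotopy class of nowhere vanishing vector fields, and we call $\cR$ a {\bf framing}. A closed surface has an $r$-spin structure if and only if $2-2g\in r\Z$.

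An isomorphism of $r$-spin surfaces is an orientation preserving diffeomorphism that respects the marked points, together with a lift of its action on tangent directions to the covering $\cR$. The isotopy classes of automorphisms form the group $\Map(\Sigma,\cR)$. For $r=1$ this is the usual mapping class group $\Map(\Sigma)$.

\subsection{Arc systems}

\begin{definition}
An {\bf arc system} $\cA$ on $(\Sigma,\cR)$ consists of
\begin{compactenum}
\item a finite set $V\subset\Sigma$ of vertices and a finite set $A$ of smooth oriented arcs with endpoints in $V$. Away from their endpoints the arcs are embedded and disjoint from each other, from $V$ and from $\partial\Sigma$. The arc ends at a vertex have distinct directions, not tangent to $\partial\Sigma$;
\item a further direction at each interior vertex, its {\bf cilium};
\item a section $\xi_\cA$ of $\cR$ over $\Sigma\setminus V$ that extends continuously to the real oriented blow-up at $V$;
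\item for each arc $a$, a continuous real function $\theta_a$ on $a$ such that $\xi_\cA+\theta_a$ lies over the tangent direction of $a$.
\end{compactenum}
A {\bf deformation} is a continuous family of arc systems in which the arcs vary smoothly.
\end{definition}

For an interior vertex $v$ let $I_v$ be the interval obtained by cutting the circle of directions at the cilium. For a boundary vertex let $I_v$ be the half circle of inward directions. Choose $\xi_0\in\cR_v$, parametrise $I_v$ by a counterclockwise angle $\alpha$ measured from $\xi_0$, and write $\xi_\cA=\xi_0+\beta(\alpha)$ on $I_v$ with a continuous real function $\beta$.

For $r\geq1$ the total increase of $\beta$ is $2\pi r n_v$ with an integer $n_v$, the {\bf charge} of $v$. For $r=0$ we put $n_v=0$. If $\alpha_1<\dots<\alpha_n$ are the angles of the arc ends at $v$ and the $i$th end belongs to the arc $a$, its {\bf exponent} is
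\begin{equation}\label{eq:m}
m_i=\big(\beta(\alpha_i)+\theta_a-\alpha_i\big)/\pi ,
\end{equation}
with $\theta_a$ evaluated at this end. It is even for outgoing and odd for incoming ends. Other choices shift all $m_i$ at $v$ by the same even integer. Up to such shifts, exponents and charges are constant under deformations.

Two arc systems are {\bf transverse} if no vertex of one lies on the other and their arcs cross transversally. In a transverse pair $(\cA,\cB)$ we call $\cA$ the upper and $\cB$ the lower system. The difference $\xi_\cA-\xi_\cB$ takes values in $\R/2\pi r\Z$.

\begin{definition}
A {\bf lift} for $(\cA,\cB)$ is a choice of a real representative $\varphi$ of $\xi_\cA-\xi_\cB$ at each crossing, and of a continuous real representative on each interval $I_v$ of either system. The {\bf exponent} of a crossing of an upper arc $a$ with a lower arc $b$ is
\begin{equation}\label{eq:k}
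k=\lceil\Theta/\pi\rceil,\qquad\Theta=\theta_a+\varphi-\theta_b .
\end{equation}
The ends and the crossings divide each arc into segments. If a segment runs from $x$ to $y$, continuing $\varphi(x)$ along it gives $\varphi(y)-2\pi rj$ with $j\in\Z$. We call $j$ its {\bf jump}.
\end{definition}

For $r=0$ the lift is unique and we set all jumps equal to zero. A reader interested only in framings may ignore lifts, jumps and charges.

\subsection{Graded ribbon graphs}

By a ribbon graph on $\Sigma$ we mean an embedded directed graph $\Gamma$ whose faces are discs. If $\partial\Sigma\neq\emptyset$, we require that $\Gamma$ meets the boundary exactly in the vertex $v_\partial$, so that one face is a disc with the boundary interval $\partial\Sigma\setminus\{v_\partial\}$. The dual graph $\Gamma^*$ has one vertex $f$ in each face, with $f=f_\partial$ for the boundary face. Its edge $a^*$ crosses the edge $a$ once, from right to left. The components of $\Sigma\setminus(\Gamma\cup\Gamma^*)$ are the corners of $\Gamma$.

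\begin{definition}
A {\bf grading} of $\Gamma$ consists of arc system structures on $\Gamma$ and $\Gamma^*$ and a lift for $(\Gamma,\Gamma^*)$ such that all jumps and all exponents of crossings are zero.
\end{definition}

\begin{lemma}\label{lem:exist}
Every ribbon graph has a grading. For $r\geq1$ it can be chosen such that one vertex and one adjacent face have charge $(2-2g)/r$ and all other charges vanish.
\end{lemma}
\begin{proof}
For $r=0$ use one global section for both graphs. For $r\geq1$ take a closed bigon $D$ in a corner whose tips are the vertex $v$ and the dual vertex $f$ of this corner, and let the cilia of $v$ and $f$ point into $D$. The bundle $\cR$ has a section over $\Sigma\setminus\mathrm{int}\,D$, since this space is homotopy equivalent to a graph. The blow-up of $D$ at $v$ retracts onto the interval on which the section is given. So the section extends to a section $\xi_\Gamma$ that is singular only at $v$, and likewise to a section $\xi_{\Gamma^*}$ that is singular only at $f$. Their charges are given by the Poincar\'e--Hopf theorem.

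In both cases take $\varphi=0$ on $\Gamma\cup\Gamma^*$ and extend it continuously over the intervals of directions. Choose the functions $\theta_a$ arbitrarily, and $\theta_{a^*}$ such that $0<\theta_{a^*}-\theta_a<\pi$ at the crossing.
\end{proof}

A ribbon graph decomposes $\Sigma$ into discs $D_v$ around its vertices, discs $D_f$ around the dual vertices, and squares $Q_a$ in which $a$ is the horizontal and $a^*$ the vertical midline. The vertical sides of the squares are attached to the discs $D_v$, the horizontal sides to the discs $D_f$. The unions
$$U=\bigcup\nolimits_vD_v\cup\bigcup\nolimits_aQ_a,\qquad U^*=\bigcup\nolimits_fD_f\cup\bigcup\nolimits_aQ_a$$
are regular neighbourhoods of $\Gamma$ and $\Gamma^*$. We call an upper system {\bf adapted} to $\Gamma$ if it lies in the interior of $U$ relative to $\Sigma$, has no vertices in the squares, and crosses the squares horizontally. Adapted lower systems are defined in the same way with $U^*$ and vertical segments.

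An upper system with no boundary vertex other than $v_\partial$ can be deformed to an adapted one, keeping $v_\partial$ fixed. Indeed, make it transverse to $\Gamma^*$, so that it meets a thin neighbourhood of $\Gamma^*$ only in short segments across the edges, and expand this neighbourhood to $U^*$ by an ambient isotopy. The same holds for lower systems and $f_\partial$.

\section{(Co)modules from Hopf monoids and graded ribbon graphs}\label{sec:model}

From now on $H$ is equipped with an $r$-pair $(p,\chi)$, which is no condition for $r=0$. We write $H^{\oo A}$ for the tensor product of one copy of $H$ for each arc in $A$.

\begin{definition}\label{def:actions}
Number the arc ends at a vertex $1,\dots,n$ counterclockwise, as in \eqref{eq:m}.
\begin{compactenum}
\item For a vertex $v$ of an upper system, the action $\rhd_v:H\oo H^{\oo A}\to H^{\oo A}$ lets $\low hi$ act on the arc of the $i$th end by
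$$x\mapsto S^{m_i}(\low hi)\,x\quad\text{(outgoing)},\qquad x\mapsto x\,S^{m_i}(\low hi)\quad\text{(incoming)}.$$
\item For a vertex $f$ of a lower system with arc set $B$, the coaction $\delta_f:H^{\oo B}\to H\oo H^{\oo B}$ applies to the arc of the $i$th end the morphism
$$x\mapsto S^{-m_i}(\low x1)\oo\low x2\quad\text{(outgoing)},\qquad x\mapsto S^{-m_i}(\low x2)\oo\low x1\quad\text{(incoming)}$$
and multiplies the left factors in the clockwise order $n,\dots,1$.
\end{compactenum}
For $n=0$ the (co)action is trivial. A morphism $\pi$ out of $H^{\oo A}$ is {\bf invariant} at $v$, and a morphism $\iota$ into $H^{\oo B}$ is {\bf coinvariant} at $f$, if
$$\pi\circ\rhd_v=\chi^{n_v}\oo\pi,\qquad\text{respectively}\qquad\delta_f\circ\iota=p^{n_f}\oo\iota .$$
\end{definition}

A common even shift of the exponents twists $\rhd_v$ or $\delta_f$ by a power of $\sigma$. As $\sigma$ fixes $p$ and $\chi$, the notions of invariance and coinvariance are well defined and unchanged by deformations.

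For a graded ribbon graph $\Gamma$ with edge set $E$ we regard $\Gamma$ as an upper and $\Gamma^*$ as a lower system and identify their arc sets by $a\mapsto a^*$. Let $\pi:H^{\oo E}\to M^H$ be the universal morphism that is invariant at all vertices, and $\iota:M^{coH}\to H^{\oo E}$ the universal morphism that is coinvariant at all faces. They exist as a finite colimit and a finite limit.

\begin{definition}
The {\bf protected object} of $\Gamma$ is the image $M_{inv}(\Gamma)$ of $\pi\circ\iota$.
\end{definition}

If $S^2=1$ and the pair is trivial, only the parities of the exponents matter and the charges play no role. After reversing all edges one then obtains the (co)actions and the protected object of \cite[Sec.~4]{HM}.

\begin{remark}\label{rem:cap}
Let $r\geq1$ divide $2g-2$. The reduction modulo $2\pi r$ of a framing of the genus $g$ surface with one boundary circle extends to an $r$-spin structure on the closed surface. Using the attached disc as $D$ in Lemma \ref{lem:exist}, we obtain a grading on the closed surface with the same exponents. So if $p^{(2-2g)/r}=\eta$ and $\chi^{(2-2g)/r}=\epsilon$, the two protected objects are equal.
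\end{remark}

For a framing and a simple closed curve $\gamma$, the {\bf winding number} $w(\gamma)$ is the total change of the angle function $\theta_\gamma$, divided by $2\pi$.

\begin{example}\label{ex:torus}
Let $\Sigma=\R^2/\Z^2$ and $r=0$. Let $\Gamma$ have the vertex $v=(0,0)$ and edges $a,b$ along the two positive axes, with dual vertex $f=(\frac12,\frac12)$. The framing with winding numbers $w_a,w_b$ is given by a vector field that is horizontal outside a thin strip in $\frac12<x<1$ and one in $\frac12<y<1$. Put the cilia at the angles $-\pi/4$ and $3\pi/4$, so that they point into the same corner, and let $\theta_a$ and $\theta_b$ start at $0$ and $\pi/2$. Writing $s$ and $t$ for starting and target ends, the exponents are
\begin{align*}
0,\ 0,\ 2w_a-1,\ 2w_b-1\qquad&\text{for }s(a)<s(b)<t(a)<t(b),\\
0,\ -1,\ -2w_a-1,\ -2w_b-2\qquad&\text{for }s(b^*)<t(a^*)<t(b^*)<s(a^*).
\end{align*}
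Hence
\begin{equation}\label{eq:torus}
\begin{aligned}
h\rhd(x\oo y)&=\low h1\,x\,S^{2w_a-1}(\low h3)\oo\low h2\,y\,S^{2w_b-1}(\low h4),\\
\delta(x\oo y)&=S^{2w_b+2}(\low x1)\,S^{2w_a+1}(\low y3)\,S(\low x3)\,\low y1\oo\low x2\oo\low y2 .
\end{aligned}
\end{equation}
Removing a disc from the corner with the cilia gives the same formulas for the torus with one boundary circle.
\end{example}

\begin{example}\label{ex:standard}
Let $\Sigma$ be a framed surface of genus $g\geq1$ with one boundary circle. The {\bf standard graph} has the single vertex $v_\partial$ and edges $a_1,b_1,\dots,a_g,b_g$, whose ends come in $g$ consecutive groups $s(a_j)<s(b_j)<t(a_j)<t(b_j)$. Grade it so that all outgoing ends have exponent zero.

The edges $a_j,b_j$, their duals and the three corners between their ends form a copy of the configuration in Example \ref{ex:torus} with one corner removed. In particular, the ends of $a_j^*,b_j^*$ are consecutive at $f_\partial$, and the differences of their exponents are as in that example. Let $N_j=H\oo H$ carry the structure \eqref{eq:torus} for $w(a_j),w(b_j)$. Then $H^{\oo E}=N_1\oo\dots\oo N_g$ as a module. The coaction is the product, in some order, of the coactions of the $N_j$, each twisted by a power of $\sigma$.
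\end{example}

\section{Graph independence}\label{sec:indep}

We associate a morphism to every transverse pair of arc systems. We then show that it is invariant under deformations, that these morphisms compose, and that they respect (co)invariants.

\subsection{Transfer morphisms}

\begin{definition}
Let $(\cA,\cB)$ be a transverse pair with a lift. The {\bf transfer morphism} $T(\cA,\cB):H^{\oo B}\to H^{\oo A}$ is the composite of the following three steps.
\begin{compactenum}
\item For a lower arc with $n$ crossings and jumps $j_0,\dots,j_n$, send its input $h$ to
$$\chi^{j_0}(\low h1)\,\low h2\oo\chi^{j_1}(\low h3)\,\low h4\oo\dots\oo\low h{2n}\,\chi^{j_n}(\low h{2n+1})$$
and assign the $n$ factors to the crossings in their order along the arc.
\item At a crossing with exponent $k$ apply $S^k$.
\item For an upper arc with jumps $j_0,\dots,j_n$ whose crossings now carry $x_1,\dots,x_n$, in their order along the arc, form the output $p^{j_0}x_1p^{j_1}\cdots x_np^{j_n}$.
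\end{compactenum}
\end{definition}

For a graded ribbon graph, $T(\Gamma,\Gamma^*)$ is the identity. We may always subdivide a segment at an auxiliary point with any representative $\varphi$, since jumps are additive.

\begin{lemma}\label{lem:lifts}
The morphism $T(\cA,\cB)$ does not depend on the lift at the crossings. If $\pi$ is invariant at all upper vertices and $\iota$ is coinvariant at all lower vertices, then $\pi\circ T(\cA,\cB)\circ\iota$ is independent of the lift up to $\doteq$.
\end{lemma}
\begin{proof}
Raising $\varphi$ by $2\pi r$ at a crossing raises its exponent by $2r$. On both arcs it raises the preceding jump by one and lowers the following jump by one. By \eqref{eq:pairk} this has no effect.

Raising $\varphi$ on $I_v$ for an upper vertex $v$ multiplies the outgoing arcs by $p^{-1}$ on the left and the incoming arcs by $p$ on the right. This is the action of $p^{-1}$ by $\rhd_v$, which $\pi$ turns into $\zeta^{-n_v}$. For a lower vertex $f$ the same change precomposes $T$ with $(\chi^{-1}\oo1)\circ\delta_f$, which $\iota$ turns into $\zeta^{-n_f}$.
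\end{proof}

The (co)actions are themselves given by transfer morphisms. By a {\bf turn} around a vertex $v$ we mean a piece of an arc of the other system that follows a small circle or half circle around $v$ through the angles in $I_v$. If $v$ is interior, we give both ends of the turn the value of $\varphi$ at the end of $I_v$ where the turn starts.

\begin{lemma}\label{lem:turn}\quad
\begin{compactenum}
\item Let a lower arc contain a counterclockwise turn around an upper vertex $v$. Then the component $h$ of its input that is assigned to the turn is applied to the output of the remaining diagram by
$$\rhd'_v:\ h\oo x\mapsto\chi^{-n_v}(\low h2)\;\sigma^j(\low h1)\rhd_vx\qquad\text{for some }j\in\Z.$$
\item Let an upper arc contain a clockwise turn around a lower vertex $f$. Then the factor that the turn contributes to its output is obtained by first applying to the input the morphism
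$$\delta'_f=\big(\sigma^j(-)\,p^{-n_f}\oo1\big)\circ\delta_f\qquad\text{for some }j\in\Z.$$
\end{compactenum}
Moreover, $\pi$ is invariant at $v$ iff $\pi\circ\rhd'_v=\epsilon\oo\pi$, and $\iota$ is coinvariant at $f$ iff $\delta'_f\circ\iota=\eta\oo\iota$.
\end{lemma}
\begin{proof}
1.~After a homotopy of the sections we have $\xi_\cB=\xi_0$ and $\xi_\cA=\xi_0+\beta(\alpha)$ near $v$, with $\varphi=\beta$ on $I_v$. Use $\varphi=\beta(\alpha_i)$ at the crossing of the turn with the $i$th end. Then there is no jump between $v$ and this crossing, and the only jump on the turn is $-n_v$, at its end. Along the turn the angle function of the lower arc is $\alpha+\pi/2-2\pi j$ for some $j$. By \eqref{eq:m} and \eqref{eq:k} the $i$th crossing has exponent $\lceil m_i+2j-\frac12\rceil=m_i+2j$. It is the first crossing of an outgoing arc or the last crossing of an incoming arc. This gives $\rhd'_v$.

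2.~Now $\xi_\cA=\xi_0$, $\xi_\cB=\xi_0+\beta(\alpha)$ and $\varphi=-\beta$ near $f$. The turn runs through decreasing $\alpha$, with angle function $\alpha-\pi/2+2\pi j$. The $i$th crossing has exponent $\lceil2j-m_i-\frac12\rceil=2j-m_i$, and the only jump is $-n_f$, at the end. This gives $\delta'_f$.

The last statement holds because $\sigma$ is invertible and fixes the convolution invertible $\chi$ and $p$.
\end{proof}

\subsection{Deformations}

\begin{proposition}\label{prop:deform}
Let $\cA_t$ and $\cB_t$ be deformations that are transverse for $t=0,1$ and whose boundary vertices never meet. Let $\pi$ be invariant at every upper vertex that meets $\cB_t$ at some time, and $\iota$ coinvariant at every lower vertex that meets $\cA_t$ at some time. Then for each lift at $t=0$ there is a lift at $t=1$ with
$$\pi\circ T(\cA_0,\cB_0)\circ\iota=\pi\circ T(\cA_1,\cB_1)\circ\iota .$$
\end{proposition}
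\begin{proof}
After a small perturbation the systems are transverse except at finitely many times, at each of which one of the following events occurs:
\begin{compactenum}[(i)]
\item a simple tangency of an upper arc $a$ and a lower arc $b$;
\item a lower arc $b$ passes over an interior upper vertex $v$;
\item an upper arc passes over an interior lower vertex.
\end{compactenum}
Between these times we transport the lift continuously. Then all jumps and exponents are constant, and so is $T$.

(i) Two crossings are created or removed, and they are consecutive on both arcs. By Lemma \ref{lem:lifts} we may take $\varphi$ continuous near the tangency, so that there are no jumps between them. At the tangency $\Theta=\pi l$, where $l$ is even if the arcs are parallel and odd if they are antiparallel. At the two crossings $\Theta$ lies on opposite sides of $\pi l$, so their exponents are $l$ and $l+1$. They therefore contribute $S^l(\low h1S(\low h2))$ or $S^l(S(\low h1)\low h2)$. For odd $l$, the reversal of the product by $S^l$ accounts for the opposite orders on $a$ and $b$. Both expressions equal $\eta\circ\epsilon$, so $T$ is unchanged.

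(ii) Let $N$ be a small disc around $v$ that meets the lower system in a single chord of $b$. We may keep the upper system and both sections fixed and move only this chord. Reversing time if necessary, we assume that $v$ is first on its right and then on its left. Two chords with the same endpoints and with $v$ on the same side are isotopic in $N\setminus\{v\}$, hence related by events of type (i). We may thus assume that the event pushes a finger of $b$ along the cilium over $v$. This replaces a short piece of $b$ without crossings or jumps by a counterclockwise turn around $v$. By Lemma \ref{lem:turn} the morphism $\epsilon\oo1$ is replaced by $\rhd'_v$, and $\pi$ identifies the two.

(iii) The same argument, with the direction of time chosen such that the turn is clockwise, replaces $\eta\oo1$ by $\delta'_f$. These agree on $\iota$.
\end{proof}

\subsection{Composition}

\begin{proposition}\label{prop:compose}
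Let $\Gamma$ be a graded ribbon graph, and let the upper system $\cA$ and the lower system $\cB$ be adapted to $\Gamma$. For all lifts for $(\cA,\Gamma^*)$ and $(\Gamma,\cB)$ there is a lift for $(\cA,\cB)$ with
$$T(\cA,\Gamma^*)\circ T(\Gamma,\cB)\doteq T(\cA,\cB).$$
\end{proposition}
\begin{proof}
All crossings lie in the squares. After a homotopy we may assume that on each square the metric is Euclidean and all four sections are constant.

1.~\emph{Lifts.} Let $\varphi_0$ be the representative of $\xi_\Gamma-\xi_{\Gamma^*}$ given by the grading. It is continuous along all edges and dual edges. The function $\omega=\xi_{\Gamma^*}-\xi_\cB$ has no singularities in $U$, and $\omega^*=\xi_\cA-\xi_\Gamma$ has none in $U^*$. They satisfy
\begin{gather*}
\xi_\Gamma-\xi_\cB=(\xi_\Gamma-\xi_{\Gamma^*})+\omega,\qquad\xi_\cA-\xi_{\Gamma^*}=(\xi_\Gamma-\xi_{\Gamma^*})+\omega^*,\\
\xi_\cA-\xi_\cB=(\xi_\cA-\xi_{\Gamma^*})+\omega=(\xi_\Gamma-\xi_\cB)+\omega^* .
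\end{gather*}
Choose continuous real representatives of $\omega$ on each $D_v$ and each $Q_a$, and of $\omega^*$ on each $D_f$ and each $Q_a$. On the discs choose them such that $\varphi_0+\omega$ and $\varphi_0+\omega^*$ are the given lifts on $I_v$ and $I_f$. At the crossings of $(\Gamma,\cB)$, $(\cA,\Gamma^*)$ and $(\cA,\cB)$ use $\varphi_0+\omega$, $\varphi_0+\omega^*$ and $\varphi_0+\omega+\omega^*$, as Lemma \ref{lem:lifts} allows. To complete the lift for $(\cA,\cB)$, add $\omega$ to the given lift at the vertices of $\cA$, and add $\omega^*$ to the given lift at the vertices of $\cB$.

Let $s,s'$ be the jumps of $\omega$ where $a$ enters and leaves $Q_a$, and $t,t'$ the jumps of $\omega^*$ where $a^*$ enters and leaves it. These are the only jumps on $a$ for $(\Gamma,\cB)$ and on $a^*$ for $(\cA,\Gamma^*)$. On an arc of $\cA$, the jumps for $(\cA,\cB)$ are those for $(\cA,\Gamma^*)$ plus the jumps of $\omega$ at the vertical sides it passes. On an arc of $\cB$, they are those for $(\Gamma,\cB)$ plus the jumps of $\omega^*$ at the horizontal sides it passes.

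2.~\emph{Exponents.} Let $b_1,\dots,b_n$ be the strands of $\cB$ in $Q_a$, ordered along $a$, and $k_i$ the exponent of the crossing of $a$ with $b_i$. Let $a_1,\dots,a_m$ be the strands of $\cA$, ordered along $a^*$, and $l_j$ the exponent of the crossing of $a_j$ with $a^*$. Then $k_i$ is even iff $b_i$ runs in the direction of $a^*$, and $l_j$ is even iff $a_j$ runs in the direction of $a$. All angles are right angles, and
$$\Theta(a_j,b_i)=\Theta(a_j,a^*)+\Theta(a,b_i)-\Theta(a,a^*)=(\pi l_j-\tfrac\pi2)+(\pi k_i-\tfrac\pi2)+\tfrac\pi2 .$$
So the crossing of $a_j$ with $b_i$ has exponent $k_i+l_j$.

3.~\emph{Comparison.} If $y_i$ is the component carried by $b_i$, the output of $T(\Gamma,\cB)$ on $a$ is
$$p^s\,S^{k_1}(y_1)\cdots S^{k_n}(y_n)\,p^{s'}.$$
The morphism $T(\cA,\Gamma^*)$ splits this into $m+2$ components, applies $\chi^t$ and $\chi^{t'}$ to the outer ones, and passes the others through $S^{l_1},\dots,S^{l_m}$ to $a_1,\dots,a_m$. The coproduct and the characters are multiplicative, so this can be done factor by factor.

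Each $y_i$ is then split in the order in which $b_i$ meets the strands $a_j$, because $S^{k_i}$ reverses the coproduct exactly when $b_i$ runs against $a^*$. The strand $a_j$ receives one component of each $y_i$, with $S^{k_i+l_j}$ applied. They are multiplied in the order in which $a_j$ meets the $b_i$, because $S^{l_j}$ reverses the product exactly when $a_j$ runs against $a$. Each $a_j$ also receives a copy of $p^s$ and $p^{s'}$, and each $b_i$ a copy of $\chi^t$ and $\chi^{t'}$. These are inverted and exchanged for strands of the opposite direction, so they are the factors prescribed by the additional jumps in Step 1. What remains are the values of $\chi^t,\chi^{t'}$ on $p^s,p^{s'}$, which are powers of $\zeta$.
\end{proof}

\begin{proposition}\label{prop:preserve}
Let $\Gamma$ be a graded ribbon graph, and let $\cA$ and $\cB$ be adapted systems whose boundary vertices are just $v_\partial$ and $f_\partial$, respectively, if $\partial\Sigma\neq\emptyset$.
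\begin{compactenum}
\item If $\iota$ is coinvariant at all vertices of $\cB$, then $T(\Gamma,\cB)\circ\iota$ is coinvariant at all faces of $\Gamma$.
\item If $\pi$ is invariant at all vertices of $\cA$, then $\pi\circ T(\cA,\Gamma^*)$ is invariant at all vertices of $\Gamma$.
\end{compactenum}
\end{proposition}
\begin{proof}
1.~Write $T=T(\Gamma,\cB)$ and let $f$ be an interior face. Let $\lambda$ be a loop in this face that runs clockwise along its boundary and is based at a new vertex in the corner of the cilium of $f$. Adding it to $\Gamma$, with the same section and any angle function, gives an adapted upper system $\Gamma_\lambda$. The loop can be deformed to a turn around $f$ while staying transverse to $\Gamma^*$. Hence $T(\Gamma_\lambda,\Gamma^*)=\delta'_f$ for a suitable lift, by Lemma \ref{lem:turn}. Proposition \ref{prop:compose} gives
$$\delta'_f\circ T\doteq T(\Gamma_\lambda,\cB).$$
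Now shrink $\lambda$ inside the face to a small loop at its base point. The section $\xi_\Gamma$ has no singularity in the face, and the small loop has no crossings and jump zero. No upper vertex moves, so Proposition \ref{prop:deform} applies with $\pi=1$. We obtain
$$\delta'_f\circ T\circ\iota=\zeta^n\,\eta\oo(T'\circ\iota)$$
for some $n\in\Z$, where $T'$ is $T(\Gamma,\cB)$ for a possibly different lift. Applying $\epsilon\oo1$ shows that $T\circ\iota=\zeta^n\,T'\circ\iota$. Thus $\delta'_f\circ T\circ\iota=\eta\oo(T\circ\iota)$, which is coinvariance at $f$.

For the boundary face we have $r=0$. Take for $\lambda$ an arc along the boundary of the face, with two new vertices on $\partial\Sigma$ on either side of $v_\partial$. As before, $\delta'_{f_\partial}\circ T=T(\Gamma_\lambda,\cB)$. Slide its endpoints along $\partial\Sigma$ and shrink it to a turn around $f_\partial$, which is also a vertex of $\cB$. No upper vertex meets $\cB$ in the process. By Proposition \ref{prop:deform}, Lemma \ref{lem:turn} and the coinvariance of $\iota$ at $f_\partial$, we get $T(\Gamma_\lambda,\cB)\circ\iota=\eta\oo(T\circ\iota)$.

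2.~Add to $\Gamma^*$ a counterclockwise loop or arc $\mu$ along the boundary of the dual face of a vertex $v$. Then $T(\Gamma,\Gamma^*_\mu)=\rhd'_v$ and $T(\cA,\Gamma^*)\circ\rhd'_v\doteq T(\cA,\Gamma^*_\mu)$. Shrinking $\mu$ as above gives
$$\pi\circ T(\cA,\Gamma^*)\circ\rhd'_v=\zeta^n\,\epsilon\oo(\pi\circ T'),$$
with $T'$ equal to $T(\cA,\Gamma^*)$ for some lift. Precomposing with $\eta\oo1$ identifies $\zeta^n\,\pi\circ T'$ with $\pi\circ T(\cA,\Gamma^*)$, and the claim follows.
\end{proof}

\subsection{Protected objects}

Let $\Gamma$ and $\Gamma'$ be graded ribbon graphs on $(\Sigma,\cR)$. Deform the upper system $\Gamma'$ and the lower system $\Gamma^*$, keeping $v_\partial$ and $f_\partial$ fixed, to a transverse pair $(\cA,\cB)$. By Lemma \ref{lem:lifts} and Proposition \ref{prop:deform} the morphism
$$t_{\Gamma',\Gamma}=\pi'\circ T(\cA,\cB)\circ\iota:\ M^{coH}\to M'^H$$
is independent of the deformations and of the lift, up to $\doteq$.

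\begin{theorem}\label{th:main}
Let $H$ be a Hopf monoid with invertible antipode, equipped with an $r$-pair if $r\geq1$. For any two graded ribbon graphs on $(\Sigma,\cR)$ there is a morphism
$$\Phi_{\Gamma',\Gamma}:M_{inv}(\Gamma)\to M_{inv}(\Gamma')\qquad\text{with}\qquad I'\circ\Phi_{\Gamma',\Gamma}\circ P\doteq t_{\Gamma',\Gamma},$$
and it is unique up to $\doteq$. These morphisms satisfy
$$\Phi_{\Gamma,\Gamma}\doteq1,\qquad\Phi_{\Gamma'',\Gamma'}\circ\Phi_{\Gamma',\Gamma}\doteq\Phi_{\Gamma'',\Gamma}.$$
In particular they are isomorphisms. If $\zeta=1$, for instance if $r=0$, all these relations are equalities.
\end{theorem}
\begin{proof}
Deform $\Gamma^*$ to a system $\cB$ adapted to $\Gamma'$. By Proposition \ref{prop:preserve} there is $u:M^{coH}\to M'^{coH}$ with $T(\Gamma',\cB)\circ\iota=\iota'\circ u$. Likewise, deforming $\Gamma'$ to a system $\cA$ adapted to $\Gamma$ gives $w:M^H\to M'^H$ with $\pi'\circ T(\cA,\Gamma^*)=w\circ\pi$. Then
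$$\pi'\circ\iota'\circ u\doteq t_{\Gamma',\Gamma}\doteq w\circ\pi\circ\iota .$$
After multiplying $w$ by a power of $\zeta$, Lemma \ref{lem:image} yields $\Phi_{\Gamma',\Gamma}$, with $\Phi_{\Gamma',\Gamma}\circ P=P'\circ u$. It is unique up to $\doteq$ because $I'$ is monic and $P$ is epic. Since $T(\Gamma,\Gamma^*)=1$, we have $\Phi_{\Gamma,\Gamma}\doteq1$.

For the composition, keep $\cB$ and $u$, and deform $\Gamma''$ to a system $\cA''$ that is also adapted to $\Gamma'$. Proposition \ref{prop:compose} gives
\begin{align*}
I''\circ\Phi_{\Gamma'',\Gamma'}\circ\Phi_{\Gamma',\Gamma}\circ P&\doteq\pi''\circ T(\cA'',\Gamma'^*)\circ\iota'\circ u=\pi''\circ T(\cA'',\Gamma'^*)\circ T(\Gamma',\cB)\circ\iota\\
&\doteq\pi''\circ T(\cA'',\cB)\circ\iota\doteq t_{\Gamma'',\Gamma}.\qedhere
\end{align*}
\end{proof}

We write $M_{inv}(\Sigma,\cR)$ for the protected object of any graded ribbon graph on $(\Sigma,\cR)$.

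\section{Mapping class group actions}\label{sec:mcg}

\begin{theorem}\label{th:mcg}
The isomorphism class of $M_{inv}(\Sigma,\cR)$ depends only on that of $(\Sigma,\cR)$. There is a homomorphism
$$\rho:\Map(\Sigma,\cR)\to\mathrm{Aut}\big(M_{inv}(\Sigma,\cR)\big)/\langle\zeta\rangle ,$$
which is compatible with the isomorphisms $\Phi_{\Gamma',\Gamma}$.
\end{theorem}
\begin{proof}
An isomorphism $F$ of $r$-spin surfaces takes a graded ribbon graph $\Gamma$ to one with the same exponents and charges, and it preserves transfer morphisms. Hence $M_{inv}(F\Gamma)=M_{inv}(\Gamma)$ and $\Phi_{F\Gamma',F\Gamma}\doteq\Phi_{\Gamma',\Gamma}$. This proves the first claim.

For an automorphism $F$ put $\rho(F)=\Phi_{\Gamma,F\Gamma}$. An isotopy of $F$ deforms $F\Gamma^*$, so it does not change $\rho(F)$. By Theorem \ref{th:main},
$$\rho(F)\circ\rho(G)\doteq\Phi_{\Gamma,F\Gamma}\circ\Phi_{F\Gamma,FG\Gamma}\doteq\rho(FG),\qquad\Phi_{\Gamma',\Gamma}\circ\Phi_{\Gamma,F\Gamma}\doteq\Phi_{\Gamma',F\Gamma'}\circ\Phi_{F\Gamma',F\Gamma}.\qedhere$$
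\end{proof}

Together with Example \ref{ex:pairs} this gives the following statements for closed surfaces.

\begin{corollary}\label{cor:closed}\quad
\begin{compactenum}
\item A Hopf monoid with a pair in involution $(p,\chi)$ defines an invariant of closed oriented surfaces, on which $\Map(\Sigma)$ acts up to powers of $\chi(p)$. If $\chi(p)=1$, in particular for every pivotal Hopf monoid, this is a genuine action.
\item Every finite-dimensional Hopf algebra over a field defines an invariant of closed spin surfaces with a projective action of the spin mapping class group.
\end{compactenum}
\end{corollary}

Now let $\Sigma$ have one boundary circle and genus $g\geq1$. Its framings are classified up to homotopy by the winding numbers of the curves $a_j,b_j$ of the standard graph, which can be arbitrary integers. Set
$$\Arf(\cR)=\sum_{j=1}^g\big(w(a_j)+1\big)\big(w(b_j)+1\big)\in\Z/2,\qquad d(\cR)=\gcd\big(w(a_1),w(b_1)\big)\geq0\quad\text{if }g=1 .$$
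Two framings are related by a diffeomorphism that fixes the boundary if and only if they have the same Arf invariant, for $g\geq2$, or the same $d$, for $g=1$. See Kawazumi \cite{Ka} and, for $g\geq2$, also Randal-Williams \cite{RW}.

\begin{corollary}\label{cor:class}
For every Hopf monoid with invertible antipode, the isomorphism class of $M_{inv}(\Sigma,\cR)$ depends only on $g$ and $\Arf(\cR)$ if $g\geq2$, and only on $d(\cR)$ if $g=1$.
\end{corollary}

In genus one the mapping class group action imposes a further constraint.

\begin{lemma}\label{lem:translate}
For the structure \eqref{eq:torus} and $d=\gcd(w_a,w_b)$, the morphism $\sigma^d\oo\sigma^d$ induces the identity on $M_{inv}$.
\end{lemma}
\begin{proof}
We work on the closed torus of Example \ref{ex:torus}. Let $Z$ be the automorphism of $\cR$ that adds $2\pi$ in every fibre. All crossings of $(\Gamma,Z\Gamma^*)$ have exponent $-2$, so $\rho(Z)$ is induced by $\sigma^{-1}\oo\sigma^{-1}$. The translations by $(s,0)$ for $0\leq s\leq1$ lift to an isotopy from the identity to $Z^{w_a}$. Hence $\rho(Z)^{w_a}=1$, and likewise $\rho(Z)^{w_b}=1$.
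\end{proof}

\section{Dependence on the framing}\label{sec:sharp}

In this section $\Sigma$ has genus $g\geq1$ and one boundary circle, and we use the standard graph. All Hopf algebras are complex, and $\mac$ is the category of vector spaces or of graded vector spaces with the ordinary flip. With $H^+=\ker\epsilon$ and $M=H^{\oo2g}$, the protected space is the image of $M^{coH}$ in $M/(H^+\rhd M)$. It is graded if $H$ is.

\begin{theorem}\label{th:sharp}
Let $\cR$ and $\cR'$ be framings of $\Sigma$.
\begin{compactenum}
\item The objects $M_{inv}(\Sigma,\cR)$ and $M_{inv}(\Sigma,\cR')$ are isomorphic for all Hopf monoids with invertible antipode if and only if $(\Sigma,\cR)\cong(\Sigma,\cR')$.
\item There is a finite-dimensional Hopf algebra $L$ with $S^4=1$, depending only on $g$, such that $\dim M_{inv}(\Sigma,\cR)\neq\dim M_{inv}(\Sigma,\cR')$ whenever $\Arf(\cR)\neq\Arf(\cR')$.
\end{compactenum}
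\end{theorem}

By Remark \ref{rem:cap}, the protected spaces of $L$ with the trivial $2$-pair also distinguish even from odd spin structures on the closed surface. On the torus this holds for every $2$-pair, since the charges vanish. So the spin structure cannot be omitted from Corollary \ref{cor:closed}.

The proof occupies the rest of the article. We use the following source of non-zero states.

\begin{lemma}\label{lem:trace}
Let $w(a_1)=w(b_1)=0$. If $z\in H$ is cocommutative and $\tau$ is a trace on $H$ with $\tau(z)\neq0$, then $z\oo1\oo\dots\oo1$ defines a non-zero element of $M_{inv}$.
\end{lemma}
\begin{proof}
The iterated coproducts of $z$ are cyclically symmetric. So \eqref{eq:torus} gives
$$\delta(z\oo1)=S^2(\low z1)S(\low z3)\oo\low z2\oo1=S\big(\low z1S(\low z2)\big)\oo\low z3\oo1=1\oo z\oo1 ,$$
and the element is coinvariant by Example \ref{ex:standard}. The functional $\tau\oo\epsilon\oo\dots\oo\epsilon$ does not vanish on it. This functional is invariant because $\tau(\low h1xS^{-1}(\low h2))=\tau(S^{-1}(\low h2)\low h1x)=\epsilon(h)\tau(x)$.
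\end{proof}

\subsection{Genus one}

For $q\in\C^\times$ with $q^2\neq1$ let $H_q$ be generated by an invertible grouplike element $t$ of degree zero and elements $x_\pm$ of degree one, with
$$t\,x_\pm t^{-1}=q^{\pm1}x_\pm,\qquad\Delta(x_\pm)=x_\pm\oo1+t^{\pm1}\oo x_\pm$$
and no further relations. Then $\sigma$ acts in degree $n$ by $q^{-n}$.

\begin{proposition}\label{prop:genusone}
For $g=1$ and $H=H_q$, the degree two part of $M_{inv}(\Sigma,\cR)$ is non-zero if and only if $q^{2d(\cR)}=1$.
\end{proposition}
\begin{proof}
Let $d=d(\cR)$. The condition is necessary by Lemma \ref{lem:translate}. For $d=0$ consider
$$z=(x_-x_+-q^{-1}x_+x_-)+(x_+x_--q^{-1}x_-x_+)\,t .$$
The component of $\Delta(z)$ in bidegree $(1,1)$ is $(1-q^{-2})(x_-t\oo x_++x_+\oo x_-t)$, and the other two components are exchanged by the flip. So $z$ is cocommutative. The words in $x_\pm$, multiplied on the right by powers of $t$, form a basis of $H_q$. Let $\tau$ be the sum of the coefficients of $x_+x_-$ and $x_-x_+$. It is a trace, since $t$ commutes with these two words and $\tau(x_+t^j\cdot x_-t^{-j})=q^{-j}=\tau(x_-t^{-j}\cdot x_+t^j)$. As $\tau(z)=1-q^{-1}\neq0$, Lemma \ref{lem:trace} applies.

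If $d\geq1$ and $q^{2d}=1$, then $(t^d,\epsilon)$ is a $d$-pair in graded vector spaces. The framing $\cR$ and the one with vanishing winding numbers induce the same $d$-spin structure on the closed torus. By Remark \ref{rem:cap} and Theorem \ref{th:mcg} their protected objects are isomorphic.
\end{proof}

\subsection{The Arf invariant}

Let $X$ be the graded Hopf algebra of dimension $32$ generated by a grouplike element $t$ of degree zero and elements $x_\pm$ of degree one, with
$$t^8=1,\quad t\,x_\pm=i^{\pm1}x_\pm t,\quad x_\pm^2=0,\quad x_+x_-=-x_-x_+,\quad\Delta(x_\pm)=x_\pm\oo1+t^{\pm2}\oo x_\pm .$$
One has $S(x_+)=x_+t^{-2}$ and $\sigma(x_\pm)=-x_\pm$. The assignment $t\mapsto t^{-1}$, $x_\pm\mapsto x_\mp$ defines a Hopf automorphism $\kappa$ of order two.

\begin{proposition}\label{prop:top}
For $H=X$ the part of $M_{inv}(\Sigma,\cR)$ in the top degree $4g$ has dimension $4^g$, and $\kappa$ acts on it with trace $(-1)^{\Arf(\cR)}2^g$.
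\end{proposition}
\begin{proof}
1.~\emph{One handle.} Let $N=X\oo X$ carry the structure \eqref{eq:torus}, and put $s_a=(-1)^{w_a+1}$, $s_b=(-1)^{w_b+1}$. The element $\Lambda=x_+x_-$ commutes with $t$. The top degree $N_4$ has the basis $|j,k\rangle=\Lambda t^j\oo\Lambda t^k$ with $j,k\in\Z/8$. On it $t$ acts trivially, and $\kappa|j,k\rangle=|{-j},{-k}\rangle$. The operators
$$W_a|j,k\rangle=s_a\,i^{j}\,|j,k+2\rangle,\qquad W_b|j,k\rangle=s_b\,i^{-k}\,|j+2,k\rangle$$
commute, have order four, and are inverted by conjugation with $\kappa$.

Since $S^{2w_a-1}(x_+)=s_ax_+t^{-2}$, and likewise for $b$, formula \eqref{eq:torus} gives
\begin{equation}\label{eq:E}
\begin{aligned}
x_+\rhd(x_-t^j\oo\Lambda t^k)&=(1-W_a)|j,k\rangle,\\
x_+\rhd(\Lambda t^j\oo x_-t^k)&=s_b\,i^k\,(W_b-1)|j,k\rangle .
\end{aligned}
\end{equation}
In each line one term comes from the outgoing and one from the incoming end of the edge that carries $x_-$. The other basis vectors of degree three are annihilated by $x_+$, and the formulas for $x_-$ follow by applying $\kappa$. The right ideal $X^+$ is generated by $t-1$ and $x_\pm$. Hence
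$$(X^+\rhd N)_4=(1-W_a)N_4+(1-W_b)N_4 .$$

Write $\delta=\sum_n\delta_n$ with $\delta_n$ taking values in $X_n\oo N$. On $N_4$ one has $\delta_0=\eta\oo1$. Coassociativity and the injectivity of the component $X_2\to X_1\oo X_1$ of $\Delta$ then show that a vector in $N_4$ is coinvariant iff it lies in $\ker\delta_1$. The terms of the double coproduct of $\Lambda t^j$ with a multiple of $x_-$ of degree one in the middle are
$$x_+t^{j-2}\oo x_-t^j\oo t^j-t^j\oo x_-t^{j+2}\oo x_+t^j .$$
Inserting them in \eqref{eq:torus}, we find that the part of $\delta_1$ with $x_+$ in the first factor is
$$x_+t^{-2}\oo\big(s_b\,J_1(1-W_b)+J_2(1-W_a)\big),$$
where $J_1|j,k\rangle=x_-t^j\oo\Lambda t^k$ and $J_2|j,k\rangle=i^{-k}\Lambda t^j\oo x_-t^k$. The maps $J_1,J_2$ are injective with independent images, and the part with $x_-$ follows by applying $\kappa$. So the coinvariants in $N_4$ are the common fixed space $N^W$ of $W_a$ and $W_b$. This space is a complement of $(X^+\rhd N)_4$.

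The projector onto $N^W$ is $\frac1{16}\sum_{m,n\in\Z/4}W_a^mW_b^n$, and
$$W_a^mW_b^n|j,k\rangle=s_a^ms_b^n\,i^{m(j+2n)-nk}\,|j+2n,k+2m\rangle .$$
Only $m=n=0$ contributes to its trace, so $\dim N^W=4$. The diagonal entries of $\kappa W_a^mW_b^n$ are non-zero for the four pairs with $j\equiv-n$ and $k\equiv-m$ modulo $4$, and each equals $s_a^ms_b^n(-1)^{mn}$. Therefore
$$\mathrm{tr}(\kappa|N^W)=1+s_a+s_b-s_as_b=2\,(-1)^{(w_a+1)(w_b+1)}.$$

2.~\emph{Several handles.} By Example \ref{ex:standard}, the top degree of $M=N_1\oo\dots\oo N_g$ is the tensor product of the top degrees. Degree $4g-1$ is the direct sum of the $g$ subspaces in which one factor has degree three. On each of them $x_\pm$ acts through that factor alone, because it annihilates the other factors and $t$ acts trivially on them. Likewise, $\delta_1$ on the top degree is the sum of the maps $\delta_1$ of the handles, up to signs from $\sigma$, and these land in different summands. So the coinvariants of top degree are $N_1^W\oo\dots\oo N_g^W$, and they form a complement of $(X^+\rhd M)_{4g}$. Dimensions and traces multiply.
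\end{proof}

This already detects the Arf invariant if $X$ is viewed as a Hopf monoid in graded vector spaces with an involution. To detect it by a dimension, we add grouplike elements that remove all positive degrees of $X^{\oo2g}$ except the top one and select the invariants of $\kappa$.

Let $Y$ be the graded Hopf algebra of dimension $8$ generated by a grouplike element $u$ and elements $y_1,y_2$ of degree one, with
$$u^2=1,\quad uy_j=-y_ju,\quad y_jy_k=-y_ky_j,\quad\Delta(y_j)=y_j\oo1+u\oo y_j .$$
It has the $1$-pair $(u,\epsilon)$, and $u^{2-2g}=1$. By Remark \ref{rem:cap} and Theorem \ref{th:mcg}, the dimension $y$ of the degree two part of its protected space does not depend on the framing. The element $y_1y_2(1-u)$ is cocommutative, and the coefficient of $y_1y_2u$ is a trace that does not vanish on it. So $y>0$ by Lemma \ref{lem:trace}.

Choose a prime $\ell>8g^2$ and a primitive $\ell$th root of unity $q$. Let $\nu$ be the Hopf automorphism of $X\oo Y$ that acts in bidegree $(n,n')$ by $q^{\,n-2gn'}$, and let $\kappa$ act on the factor $X$. They generate a group $K\cong\Z/\ell\times\Z/2$. The semidirect product
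$$L=(X\oo Y)\rtimes K$$
is a bigraded Hopf algebra of dimension $512\,\ell$ with $S^4=1$.

\begin{proposition}\label{prop:dim}
For $H=L$ there is a constant $c$, independent of the framing, with
$$\dim M_{inv}(\Sigma,\cR)=c+2^{g-1}\big(2^g+(-1)^{\Arf(\cR)}\big)\,y .$$
\end{proposition}
\begin{proof}
The bidegrees in $M=L^{\oo2g}$ satisfy $0\leq n,n'\leq4g$. All edges are loops, so grouplike elements act by conjugation. Thus $\nu$ acts by $q^{\,n-2gn'}$ and $u$ by $(-1)^{n'}$. As $|n-2gn'|<\ell$, the quotient $M^H$ vanishes unless $n=2gn'$ and $n'$ is even. This leaves the bidegrees $(0,0)$ and $(4g,2)$. The first gives the protected space of the group algebra $L_{0,0}$, on which $\sigma=1$. Its dimension $c$ does not depend on the framing.

The space $M$ is the direct sum of sectors, labelled by the element of $K$ on each edge. As $K$ is abelian, the action and the coaction preserve the sectors. We claim that in bidegree $(4g,2)$ the quotient $M^H$ vanishes on every sector with a non-trivial label.

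Suppose first that an edge has a label $\kappa\nu^s$. Let $x_+$ act on a monomial in which the factor from $X$ is $x_-t^j$ on this edge and has degree two on all others. Only the two ends of this edge can contribute. The incoming end contributes zero, because the label turns $x_+$ into a multiple of $x_-$. The outgoing end gives a non-zero multiple of a monomial, and all monomials of the sector in this bidegree arise in this way.

Otherwise all labels are powers of $\nu$, and some edge has the label $\nu^s\neq1$. Then \eqref{eq:E} holds for this edge with the term from the incoming end multiplied by $q^s$. The operator $1-W_a$ or $W_b-1$ is replaced by $1-q^sW_a$ or $W_b-q^s$. These are invertible since $q^{4s}\neq1$, which proves the claim.

The trivial sector is $(X\oo Y)^{\oo2g}$ with the coaction for $X\oo Y$, and $L$ acts on it through $X\oo Y$ and the diagonal action of $K$. Its contribution is therefore the space of $K$-invariants in the protected space of $X\oo Y$, which is the tensor product of the protected spaces of $X$ and $Y$. In bidegree $(4g,2)$ the element $\nu$ acts trivially. By Proposition \ref{prop:top} the invariants of $\kappa$ have dimension $\frac12\big(4^g+(-1)^{\Arf(\cR)}2^g\big)\,y$.
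\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Statement 2 follows from Proposition \ref{prop:dim}. In statement 1, isomorphic framed surfaces have isomorphic protected objects by Theorem \ref{th:mcg}. For $g\geq2$ the converse follows from statement 2, since the Arf invariant classifies framings.

For $g=1$ let $d=d(\cR)$ and $d'=d(\cR')$ be different. After exchanging them we may assume that $d$ does not divide $d'$, and then $d\neq1$. Choose $q$ such that $q^2$ has order $d$, or infinite order if $d=0$. By Proposition \ref{prop:genusone} the protected object of $H_q$ has a non-zero part of degree two for $\cR$, but not for $\cR'$.
\end{proof}

\begin{thebibliography}{BMCA}
\setlength{\itemsep}{-2pt}
\bibitem[BMCA]{BMCA} O.~Buerschaper, J.~M.~Mombelli, M.~Christandl, M.~Aguado, \emph{A hierarchy of topological tensor network states}, J.~Math.~Phys.~54 (2013), 012201.
\bibitem[DSS]{DSS} C.~Douglas, C.~Schommer-Pries, N.~Snyder, \emph{Dualizable tensor categories}, Mem.~Amer.~Math.~Soc.~268 (2020).
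\bibitem[FSS]{FSS} J.~Fuchs, G.~Schaumann, C.~Schweigert, \emph{A modular functor from state sums for finite tensor categories and their bimodules}, Theory Appl.~Categ.~38 (2022).
\bibitem[HSS]{HSS} B.~Ha\"ioun, W.~Stewart, F.~Sytilidis, \emph{String nets for twisted pivotal categories}, arXiv:2605.28650.
\bibitem[Ha]{Ha} S.~Halbig, \emph{Generalized Taft algebras and pairs in involution}, Comm.~Algebra 49 (2021).
\bibitem[HK]{HK} S.~Halbig, U.~Kr\"ahmer, \emph{A non-semisimple Kitaev lattice model}, arXiv:2506.09249.
\bibitem[HM]{HM} A.-K.~Hirmer, C.~Meusburger, \emph{Categorical generalisations of quantum double models}, arXiv:2306.05950.
\bibitem[KV]{KV} R.~Kashaev, A.~Virelizier, \emph{Generalized Kuperberg invariants of 3-manifolds}, arXiv:1805.00413.
\bibitem[Ka]{Ka} N.~Kawazumi, \emph{The mapping class group orbits in the framings of compact surfaces}, arXiv:1703.02258.
\bibitem[Ki]{Ki} A.~Kitaev, \emph{Fault-tolerant quantum computation by anyons}, Ann.~Physics 303 (2003), 2--30.
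\bibitem[KST]{KST} H.~Kn\"otzele, C.~Schweigert, M.~Traube, \emph{Twisted Drinfeld centers and framed string-nets}, arXiv:2302.14779.
\bibitem[Ku]{Ku} G.~Kuperberg, \emph{Noninvolutory Hopf algebras and 3-manifold invariants}, Duke Math.~J.~84 (1996), 83--129.
\bibitem[MV]{MV} C.~Meusburger, T.~Vo\ss, \emph{Mapping class group actions from Hopf monoids and ribbon graphs}, arXiv:2002.04089.
\bibitem[Mi]{Mi} B.~Mitchell, \emph{Theory of categories}, Academic Press, 1965.
\bibitem[Ra]{Ra} D.~Radford, \emph{The order of the antipode of a finite dimensional Hopf algebra is finite}, Amer.~J.~Math.~98 (1976), 333--355.
\bibitem[RW]{RW} O.~Randal-Williams, \emph{Homology of the moduli spaces and mapping class groups of framed, $r$-Spin and Pin surfaces}, J.~Topol.~7 (2014), 155--186.
\bibitem[Ru]{Ru} I.~Runkel, \emph{String-net models for nonspherical pivotal fusion categories}, J.~Knot Theory Ramifications 29 (2020).
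\bibitem[Se]{Se} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull.~Soc.~Math.~France 128 (2000), 103--149.
\end{thebibliography}

\end{document}
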